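# Instabilities of Black Holes on Kaluza-Klein Bubbles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the classical stability of the static vacuum solutions in which black holes are held in place by Kaluza-Klein bubbles. All regular Weyl solutions of this kind are linearly unstable, whatever their mass and however many black holes they contain. A solution with $p$ bubbles has exactly $p$ exponentially growing modes that preserve its rotational, translational and reflection symmetries. This covers all bubble-black hole sequences in five and six dimensions and their toroidal generalizations in every higher dimension. We also prove two statements about these sequences that had been checked only in examples: at given mass, the entropy is largest for one black hole on one bubble, and within each family it is smallest when the temperatures are equal.

## 1. Introduction

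The Gregory-Laflamme instability [1] showed that black holes need not be stable in the presence of extra dimensions. The review of Harmark, Niarchos and Obers [2] placed it in the $(\mu,n)$ phase diagram of static vacuum solutions asymptoting to $\mathcal M^d\times S^1$, where $\mu$ is the rescaled mass and $n$ the relative tension. The lower part of the diagram, $n\le 1/(d-2)$, has since been studied intensively. The black string instability has been derived from thermodynamics [3], proved in five dimensions [4] and followed numerically into the non-linear regime [5].

Much less is known about the upper part. It contains the static Kaluza-Klein bubble, which has an unstable mode [6,7], and the $(p,q)$ sequences of $p$ bubbles and $q$ black holes [8,9,10]. Elvang and Horowitz [9] observed that two black holes on a bubble look like an unstable equilibrium, but that this intuition might fail for large black holes. The stability of a black hole attached to a bubble is listed as an open problem in [2], and to our knowledge it has not been decided for any of these solutions. Our main result decides it for all of them.

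**Theorem 1.** *Consider a regular static Weyl solution asymptoting to $\mathcal M^d\times\mathbb T^{D-d}$, with $d=4,5$ and any $D>d$, which contains $q\ge1$ black holes and $p$ bubbles. Among the perturbations invariant under translations and reflections of the spatial Killing coordinates, there are exactly $p$ exponentially growing modes. They are not pure gauge, and they are excited by smooth initial data of compact support outside the horizons.*

The precise form is given in Section 4.2. In particular, every solution with a bubble is unstable.

In [10,2] the $(1,1)$ solution was conjectured to have more entropy than any other sequence of the same mass, and equal temperatures were found to minimize the entropy in examples. Write $\mathfrak s$ for the rescaled total entropy and $\mathfrak s_{\rm u}$ for that of the uniform string.

**Theorem 2.** *Consider the regular sequences with $p,q\geq1$ on $\mathcal M^d\times S^1$, $d=4,5$.*

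*(a) They all obey $n\ge n_{(1,1)}(\mu)$ and $\mathfrak s\le\mathfrak s_{(1,1)}(\mu)<\mathfrak s_{\rm u}(\mu)$, with equality only for the $(1,1)$ solution.*

*(b) An equal temperature $(p,q)$ solution has less entropy than every other solution of the same mass that has either the same $(p,q)$ or a smaller value of $p+q$.*

Several ideas come from earlier work. A lowering of the mass at fixed horizon area was used as a sign of instability in [11] and related to the canonical energy in [3]. Prabhu and Wald [12] derived exponential growth from the split into kinetic and potential energy, for negative-energy perturbations that are time derivatives. We follow their strategy, but have to construct suitable data and prove that modes exist. Conically singular solutions were used as a heuristic probe of stability in [13,14], and their first law was derived in [15]. Our energy formula descends from Brill's [16] and is closest to the mass formulas of [17,18]. A strict convexity theorem for the analogue of our rod potential on four-dimensional toric instantons appears in [19]. We give an elementary proof of the convexity needed here, using an idea of Kempf and Ness [20].

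Section 2 treats the static solutions and proves Theorem 2. Section 3 shows that the potential energy has exactly $p$ negative directions, and Section 4 turns these into growing modes. Section 5 contains the discussion, and two technical steps are placed in appendices. We set $8\pi G=1$.

## 2. Bubble-black hole sequences

In this section we express the thermodynamics through one function of the rod lengths and show that this function is convex.

### 2.1 Metric and physical parameters

The generalized Weyl metrics [8] are

$$
ds^2=-e^{2U_t}dt^2+\sum_{a=1}^{D-3}e^{2U_a}d\phi_a^2+\gamma,\qquad \gamma=e^{2\nu}(dr^2+dz^2). \tag{2.1}
$$

The coordinate $\phi_a$ has period $L_a$, and we put $\tau=\prod_aL_a$. Of these coordinates, $d-3$ are rotation angles with period $2\pi$ and the others are Kaluza-Klein circles.

Points $a_1<\dots<a_{J+1}$, with $J=p+q$, divide the line $r=0$ into rods $I_0,\dots,I_{J+1}$. On $I_k$ one Killing direction $e_k$ degenerates, and neighboring rods have different directions. The semi-infinite rods belong to the rotation angles, the same one for $d=4$ and different ones for $d=5$. A finite rod, of length $\ell_k=a_{k+1}-a_k$, is a horizon if it belongs to $t$ and a bubble if it belongs to a Kaluza-Klein circle. Viewing the $e_k$ as coordinate unit vectors in $\mathbb R^{D-2}$, the vector of potentials is

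$$
U=e_0\log r+\tfrac12\sum_i c_i\log\Big(\sqrt{r^2+(z-a_i)^2}-z+a_i\Big),\qquad c_i=e_i-e_{i-1}. \tag{2.2}
$$

The function $\nu$ follows by quadrature.

The quantity $\Delta_k=2\pi\lim_{r\to0}re^{\nu-e_k\cdot U}$ is constant on $I_k$, and $\Delta_0=2\pi$. On a horizon it is the inverse temperature $\beta_k=1/T_k$. A spacelike rod of direction $a$ is regular if $\Delta_k=L_a$.

Near $a_i$ define $x,y$ by $z-a_i+ir=(y+ix)^2/2$. Then $\gamma$ is a smooth multiple of $dx^2+dy^2$, and the two degenerating Killing vectors have norms $x$ and $y$ times smooth positive functions. Comparing them gives $\log(\Delta_i/\Delta_{i-1})=\lim\,[\log(x/y)-c_i\cdot U]$. With (2.2) this yields

$$
\log\Delta_k=\log2\pi-\tfrac12\sum_{i\le k<j}c_i\cdot c_j\,\log 2(a_j-a_i). \tag{2.3}
$$

Let $\ell_H$ and $\ell_B$ be the total lengths of the horizon rods and bubble rods, and let $\Lambda=\ell_H+\ell_B$. The asymptotics of (2.2) and the horizon areas give

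$$
M=\tau\Big(\ell_H+\frac{\Lambda}{d-3}\Big),\qquad S_k=\tau\ell_k\beta_k,\qquad n=\frac{\ell_H+(d-2)\ell_B}{(d-2)\ell_H+\ell_B}, \tag{2.4}
$$

where the last formula refers to a single circle. These formulas also hold when the bubbles have conical singularities.

### 2.2 The rod potential

With $g(x)=x\log2x-x$, define

$$
W(\ell)=\Lambda\log2\pi-\tfrac12\sum_{i<j}c_i\cdot c_j\,g(a_j-a_i).
$$

Since $\sum_{i\le k<j}c_i\cdot c_j=-1-e_0\cdot e_{J+1}=-2/(d-3)$, we have

$$
\frac{\partial W}{\partial\ell_k}=\log\Delta_k,\qquad \sum_k\ell_k\log\Delta_k=W+\frac{\Lambda}{d-3}. \tag{2.5}
$$

For a union $E$ of $m$ disjoint intervals with endpoints $b_1<\dots<b_{2m}$, put

$$
W_E=\sum_{i<j}(-1)^{j-i+1}g(b_j-b_i),\qquad \Phi_l=\prod_{i\le l<j}(b_j-b_i)^{(-1)^{j-i+1}}.
$$

Splitting $c_i\cdot c_j$ into components gives $W=\Lambda\log2\pi+\frac12\sum_EW_E$. There is one set $E$ for $t$ and one for each Kaluza-Klein circle, namely the union of its rods. For $d=4$ there is also the set $[a_1,a_{J+1}]$.

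**Lemma 1.** *(i) $\Phi_l\le|E|$ for odd $l$ and $\Phi_l\le1$ for even $l$. The inequalities are strict if $m\ge2$ and $0<l<2m$.*

*(ii) The Hessian of $W_E$ is non-negative and vanishes only on translations.*

*Proof.* Write $\alpha_i=b_{2i-1}$ and $\lambda_i=b_{2i}$. Let $A={\rm diag}(\alpha_i)$ and $B=A+vv^T$, where

$$
v_i^2=\prod_j|\lambda_j-\alpha_i|\Big/\prod_{j\ne i}|\alpha_j-\alpha_i|.
$$

Partial fractions show that $B$ has eigenvalues $\lambda_j$, so $|v|^2=|E|$. Let $\mathbf x_i$ and $\mathbf y_j$ be orthonormal eigenvectors of $A$ and $B$. The squares of $\tilde v_j=v\cdot\mathbf y_j$ are given by the same formula with $\alpha\leftrightarrow\lambda$, and

$$
\mathbf x_i\cdot\mathbf y_j=\frac{v_i\tilde v_j}{\lambda_j-\alpha_i}\neq0 .
$$

Define

$$
f_{2k}=\det(\mathbf y_1,\dots,\mathbf y_k,\mathbf x_{k+1},\dots,\mathbf x_m),\qquad f_{2k-1}=\det(\mathbf y_1,\dots,\mathbf y_{k-1},v,\mathbf x_{k+1},\dots,\mathbf x_m).
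$$

Up to the factors $v_i$ and $\tilde v_j$ these are Cauchy determinants, with one $\lambda$ sent to infinity in the odd case. In $f_l^2$, Cauchy's formula cancels every factor of $\prod v_i^2\prod\tilde v_j^2$ that involves two of the first $l$ endpoints. What remains is $f_l^2=\Phi_l$. Hadamard's inequality now gives (i), strictly in the stated cases because the columns are not orthogonal.

For (ii), move the endpoints with velocities $\dot b_l$. As no $f_l$ vanishes, there is a unique basis $\mathbf n_k$ with

$$
\mathbf n_k\in{\rm span}(\mathbf y_1,\dots,\mathbf y_k)\cap{\rm span}(\mathbf x_k,\dots,\mathbf x_m),\qquad \sum_k\mathbf n_k=v.
$$

Define $\Theta$ by $\dot{\mathbf n}_k=\Theta\mathbf n_k$. By superimposing a rigid rotation we make $\Theta$ symmetric. Let $\Theta^x$ and $\Theta^y$ be its matrices in the two eigenbases. The two flags of subspaces and the vector $v$ move with $\Theta$, so

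$$
\dot v=\Theta v,\qquad \mathbf x_i\cdot\dot{\mathbf x}_j=\Theta^x_{ij}\ \ (i<j),\qquad \mathbf y_i\cdot\dot{\mathbf y}_j=\Theta^y_{ij}\ \ (i>j). \tag{2.6}
$$

It follows that $\dot f_l/f_l$ equals ${\rm tr}\,\Theta$ minus the diagonal elements of $\Theta$ belonging to the unit vectors that occur in $f_l$. A summation by parts gives the Hessian

$$
W_E''=2\sum_l(\dot b_{l+1}-\dot b_l)\frac{\dot f_l}{f_l}=2\sum_k\big(\dot\lambda_k\Theta^y_{kk}-\dot\alpha_k\Theta^x_{kk}\big).
$$

On the other hand ${\rm tr}\,\Theta(\dot B-\dot A)=2|\Theta v|^2$. Evaluating the left side with (2.6), we obtain

$$
\tfrac14W_E''=|\Theta v|^2+\sum_{i<j}(\alpha_j-\alpha_i)(\Theta^x_{ij})^2+\sum_{i<j}(\lambda_j-\lambda_i)(\Theta^y_{ij})^2 .
$$

If this vanishes, then $\Theta^x$ is diagonal and $\Theta v=0$, so $\Theta=0$. Then $\dot A=\dot B$, and $\mathbf x_i\cdot\mathbf y_j\ne0$ forces $\dot\alpha_i=\dot\lambda_j$ for all $i,j$. ∎

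Every finite rod is a component of one of the sets $E$. Hence *the Hessian $W''$ is positive definite in the $p+q$ rod lengths.*

### 2.3 Entropy and tension

We now prove Theorem 2. There is one circle, of length $L$. By (2.3), $\Delta_k^2$ is $C_d^2\Lambda^{5-d}$ times one factor $\Phi_l$ from the horizon set and one from the bubble set, where $C_4=4\pi$ and $C_5=2\sqrt2\pi$. Lemma 1(i) gives

$$
L^2\le C_d^2\Lambda^{5-d}\ell_B,\qquad \beta_k^2\le C_d^2\Lambda^{5-d}\ell_H. \tag{2.7}
$$

Both are equalities for the $(1,1)$ solution, and the first is strict for every other sequence.

At fixed $M$ and $L$, an increase of $\ell_B$ lowers $\ell_H$ and raises $\Lambda$ and $n$. The first bound therefore shows that there is a $(1,1)$ solution of the same mass, and that it has the smallest $\ell_B$ and the smallest $n$. The second bound gives

$$
S\le\tau C_d\,\ell_H^{3/2}\Lambda^{(5-d)/2}.
$$

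The right side increases with $\ell_H$ at fixed mass. For $d=4$ this is because $\Lambda=M/\tau-\ell_H$ and $\ell_H\le M/2\tau$. It is thus at most the entropy of the $(1,1)$ solution, and at $\ell_B=0$ it equals that of the uniform string. This proves (a).

For (b), let primes denote the equal temperature solution. A shorter sequence is obtained from the longer one by setting rod lengths at the ends to zero, and $W$ is continuous in this limit. Strict convexity gives $W(\ell)>W(\ell')+\sum_k(\ell_k-\ell_k')\log\Delta'_k$. The bubbles have $\Delta_k=\Delta_k'=L$, so (2.5) turns this into

$$
\frac{\Lambda'-\Lambda}{d-3}>\sum_{\rm horizons}\ell_k\log\frac{\beta'}{\beta_k}\ \ge\ \ell_H-\sum_{\rm horizons}\frac{\ell_k\beta_k}{\beta'} .
$$

By (2.4) this reads $M'-T'S'>M-T'S$. At equal mass, $S>S'$. ∎

## 3. The potential energy

In this section we compute the second variation of the mass at fixed horizon areas and count its negative directions.

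### 3.1 General properties

Let $(\Sigma,h)$ be a static slice of a regular solution, with lapse $N=e^{U_t}$ and asymptotic radius $\rho\ge1$. The field equations are $R=0$ and $\nabla\nabla N=N\,{\rm Ric}$. The boundary $H=\bigcup H_k$ consists of the horizons. At distance $s$ from $H_k$ we have $N=\kappa_ks+O(s^3)$, with $\kappa_k=2\pi T_k$. The double of $\Sigma$ across $H$ is analytic, and we call a tensor *even* if it extends symmetrically to the double.

Let $\Gamma$ be the compact group generated by the translations and reflections of the $\phi_a$. Perturbations $Q=\delta h$ are taken to be $\Gamma$-invariant. The linearized scalar curvature and its adjoint are

$$
\mathcal LQ=\nabla^i\nabla^jQ_{ij}-\Delta\,{\rm tr}\,Q-{\rm Ric}\cdot Q,\qquad \mathcal L^*f=\nabla\nabla f-(\Delta f)h-f\,{\rm Ric}.
$$

For fixed $N$, $T_k$ and $L_a$, the Hamiltonian [21]

$$
\mathcal E[h']=2M[h']-\int N\,R[h']\,dV'-2\sum_kT_kS_k[h'] \tag{3.1}
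$$

is stationary at $h$. For $\mathcal LQ=0$ this is the first law. We call the Hessian $\mathcal V$ of $\mathcal E$ the potential energy. It has three properties that we will use.

- **Continuity.** After one integration by parts, $\mathcal V$ is an integral of terms of the form $N\nabla Q\nabla Q$, $\nabla N\,Q\nabla Q$ and $N\,{\rm Riem}\,QQ$, plus an integral of $QQ$ over $H$. It is therefore continuous on the space $\mathcal X$ with norm $\int(|\nabla Q|^2+\rho^{-2}|Q|^2)$. For tensors vanishing near $H$ we have $\mathcal V(Q',Q)=\int Q'\cdot\mathcal AQ$, where $\mathcal A$ is $N$ times the linearized Einstein tensor of $h$, plus lower order terms.

- **Gauge invariance.** A diffeomorphism preserving $H$ changes (3.1) only by transporting $N$. Hence, for $\xi$ tangent to $H$,
$$
\mathcal V(Q,\pounds_\xi h)=\int\xi(N)\,\mathcal LQ. \tag{3.2}
$$
The same holds for any $\xi$ if $Q$ vanishes near $H$. By continuity it extends to non-compact supports when $\pounds_\xi h$ and $\xi(N)$ have finite $\mathcal X$-norm. In particular, $\mathcal AQ$ is divergence free when $\mathcal LQ=0$.

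- **Displacing the horizon.** If $\xi$ has compact support and normal component $\eta$ on $H$, only the area term of (3.1) changes along its flow. Thus
$$
\mathcal V(\pounds_\xi h)=-2\sum_k\kappa_k\int_{H_k}\big(|\nabla\eta|^2-{\rm Ric}_{ss}\,\eta^2\big)=-2\int N|\mathcal L^*f|^2\le0, \tag{3.3}
$$
where $f$ is the decaying harmonic function equal to $\eta$ on $H$. For the second equality, note that $\mathcal L^*f$ is divergence free and that
$$
2N\mathcal L^*f=\pounds_{N\nabla f-f\nabla N}\,h\qquad(\Delta f=0). \tag{3.4}
$$
Then integrate by parts, using $(\mathcal L^*f)_{ss}=-\Delta_H\eta-{\rm Ric}_{ss}\,\eta$.

Let $\mathcal D$ be the space of smooth $\Gamma$-invariant solutions of $\mathcal LQ=0$ that vanish near $H$ and, outside a compact set, equal $\lambda h$ with $\nabla^j\lambda=O(\rho^{9/4-d-j})$. These tensors are square integrable.

**Proposition 2.** *The largest dimension of a subspace of $\mathcal D$ on which $\mathcal V$ is negative definite is $p$.*

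The proof occupies the rest of this section.

### 3.2 The energy in Weyl coordinates

Let $h_u$ be the slice of the Weyl solution with rod lengths $\ell+u\dot\ell$ and unchanged periods. It has conical singularities on the bubbles. We pull it back by $z\mapsto z+u\,v(r,z)$, where $v$ has compact support, equals $\dot a_i$ near $a_i$, and is independent of $r$ near $r=0$. Let $Z$ be the $u$-derivative at $u=0$. We say that $Q$ has *Weyl form* if

$$
Q=Z+2\varpi\gamma+2\sum_a\sigma_ae^{2U_a}d\phi_a^2 .
$$

Put $\mathcal G(\sigma,\sigma)=\sum_a\sigma_a^2+(\sum_a\sigma_a)^2$. If $Q\in\mathcal X$ has Weyl form and $\mathcal LQ=0$, we claim that

$$
\boxed{\ \frac{\mathcal V(Q)}{2\tau}=\int r\,\mathcal G(\partial\sigma,\partial\sigma)\,dr\,dz-W''(\dot\ell)-\int_H\theta^2\,dz\ } \tag{3.5}
$$

where $\partial=(\partial_r,\partial_z)$ and $\theta=\varpi+\sum_a\sigma_a+\dot\beta_k/\beta_k$ on $H_k$.

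To derive this, make finite, compactly supported shifts $U_a\to U_a+\sigma_a$ and $\nu\to\nu+\varpi$ in $h_u$, such that the result is smooth. Smoothness requires

$$
\varpi-\sigma_a=\log(\Delta_k^0/\Delta_k) \tag{3.6}
$$

on each spacelike rod of direction $a$, where the superscript $0$ denotes the background. Set $\omega=\varpi+\sum_a\sigma_a$ and $N'=r\exp(-\sum_a(U_a+\sigma_a))$. The warped product formula for the scalar curvature, together with $R[h_u]=0$, gives

$$
N'R\,dV=-r\big[2\,\partial^2\omega+2\,\mathcal G(\partial U,\partial\sigma)+\mathcal G(\partial\sigma,\partial\sigma)\big]dr\,dz\,\textstyle\prod_ad\phi_a. \tag{3.7}
$$

Only the spatial components of $U$ enter here. Since $\partial\cdot(r\partial U)=0$ and $r\partial_rU\to e_k$ on $I_k$,

$$
\int N'R\,dV=-2\tau\int_{r=0}\big[\omega-\mathcal G(e_k,\sigma)\big]dz-\tau\int r\,\mathcal G(\partial\sigma,\partial\sigma)\,dr\,dz.
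$$

The bracket equals $\omega$ on a horizon and equals (3.6) on a spacelike rod. With $\theta=\omega+\log(\beta_k/\beta_k^0)$ we also have $T_k^0S_k=\tau\int_{I_k} e^\theta dz$. Using (2.4) and (2.5), the functional (3.1) with $N'$ in place of $N$ becomes

$$
2\tau\Big[\sum_k\ell_k\log\Delta_k^0-W(\ell)-\int_H(e^\theta-1-\theta)\,dz\Big]+\tau\int r\,\mathcal G(\partial\sigma,\partial\sigma)\,dr\,dz .
$$

Its second derivative along a family is $2\tau$ times the right side of (3.5). Replacing $N'$ by $N$ adds $2\int\dot N'\mathcal LQ$.

All these terms are continuous on $\mathcal X$, because $\dot N'$ vanishes on $H$. Moreover, smooth $Q$ with compactly supported $\varpi,\sigma$ are dense among the tensors of Weyl form with given $\dot\ell$. Indeed, the difference of two such tensors is $2\varpi h+2\sum_ay_ae^{2U_a}d\phi_a^2$, and finiteness of its norm implies $y_a|\nabla U_a|\in L^2$. So $y_a$ can be cut off near the zero set of $\partial_{\phi_a}$, after which one mollifies. The identity thus extends to all $Q\in\mathcal X$ of Weyl form, and for $\mathcal LQ=0$ it is (3.5).

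### 3.3 At least $p$ negative directions

For any $\dot\ell$, take $\sigma=0$ and let $\varpi$ be the bounded solution of

$$
\partial^2\varpi=0,\qquad \varpi=-\dot\Delta_k/\Delta_k\ \text{ on spacelike rods},\qquad \partial_r\varpi=0\ \text{ on horizons}.
$$

The Dirichlet condition removes the conical singularities. Away from the spacelike rods, $Q$ is smooth and even, and it solves $\mathcal LQ=0$ by (3.7).

Reflection across the semi-infinite rods gives $\varpi=O(r/(r^2+z^2))$ at infinity. The tensor $Q$ is bounded, and it is locally Lipschitz except at corners joining two spacelike rods. Such a corner has codimension four, and there $|\nabla Q|=O((x^2+y^2)^{-1/2})$. Hence $Q\in\mathcal X$. On the double, $\mathcal LQ$ is an $H^{-1}_{\rm loc}$ distribution supported in codimension two, so it vanishes. By (3.5),

$$
\mathcal V(Q)\le-2\tau\,W''(\dot\ell)<0\qquad(\dot\ell\ne0).
$$

This gives a negative definite space of dimension $p+q$.

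Approximate each element of a basis in $\mathcal X$ by smooth, even, compactly supported tensors $Q_j$. On the double, solve $(D-2)\Delta\lambda_j=\mathcal LQ_j$ with $\nabla\lambda_j\in L^2$ and $\lambda_j$ decaying. The source tends to zero in the dual norm, so $Q_j+\lambda_jh$ solves the constraint and converges to the original element. For large $j$ we obtain a negative definite space of smooth even solutions, still of dimension $p+q$.

The $q$ conditions $\delta S_k=0$ leave a subspace of dimension at least $p$. On it the first law gives $\delta M=0$. This removes the leading term $\rho^{3-d}$ of $\lambda_j$, which is harmonic near infinity, and leaves the fall-off required in $\mathcal D$. Appendix A shows that such data can be made to vanish near $H$ with an arbitrarily small change of $\mathcal V$. This proves the lower bound in Proposition 2.

### 3.4 At most $p$ negative directions

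We show that $p$ linear conditions on $Q\in\mathcal D$ imply $\mathcal V(Q)\ge0$.

Put $\zeta=z+ir$, and write the trace-free part of the $(r,z)$ block of $Q$ as $-2e^{2\nu}{\rm Re}(\mathfrak m\,d\bar\zeta^2)$. Extend $\mathfrak m$ to the plane by $\mathfrak m(\bar\zeta)=\overline{\mathfrak m(\zeta)}$. It is bounded, has compact support, and vanishes near the horizon rods. A vector field $\xi=\xi^z+i\xi^r$ with $\partial_{\bar\zeta}\xi=\mathfrak m$ brings $Q+\pounds_\xi h$ to Weyl form with $\dot\ell=0$. We choose

$$
\xi(\zeta)=\frac{\Psi(\zeta)}{\pi}\int\frac{\mathfrak m(\zeta')\,d^2\zeta'}{\Psi(\zeta')(\zeta-\zeta')},\qquad \Psi(\zeta)=\prod_{\text{horizons }I_k}\sqrt{(\zeta-a_k)(\zeta-a_{k+1})}.
$$

The integral is real on the real line. The function $\Psi$ is real on the spacelike rods and imaginary on the horizons. So $\xi$ is tangent to the former and normal to the latter. We impose two sets of real conditions.

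- Since $\Psi\sim\zeta^q$, the vanishing of $q-1$ Laurent coefficients makes $\xi={\rm const}+O(1/\zeta)$ at infinity.
- We require $\xi=0$ at each of the $p-q+1$ corners joining two spacelike rods.

These are $p$ conditions in total.

The field $\xi$ is then smooth on $\Sigma$. At a corner, its component in the coordinate $y+ix$ is $\xi/(y+ix)$. At the end of a horizon this is holomorphic in $\zeta$. At the other corners it is bounded, since $\xi$ is Hölder continuous with every exponent below one. It solves a $\bar\partial$-equation with smooth source and is therefore smooth. The reflection symmetries give the parities required on the axes.

Because $Q=0$ near $H$ and $\xi$ is normal to this totally geodesic boundary, $Q+\pounds_\xi h$ has $\theta=0$. By (3.5), $\mathcal V(Q+\pounds_\xi h)\ge0$. By (3.2), the cross term vanishes and $\xi$ may be cut off at large distance without changing $\mathcal V(\pounds_\xi h)$. With (3.3) we conclude that

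$$
\mathcal V(Q)=\mathcal V(Q+\pounds_\xi h)-\mathcal V(\pounds_\xi h)\ge0 .
$$

This completes the proof of Proposition 2. ∎

## 4. The growing modes

In this section we pass from the potential energy to the dynamics.

### 4.1 The evolution operator

Let $f$, $B$ and $K$ be the perturbations of the lapse, shift and extrinsic curvature. The linearized Einstein equations are

$$
\begin{aligned}
&\partial_tQ=2NK+\pounds_Bh, &&\partial_t(K-h\,{\rm tr}K)=\mathcal L^*f-\mathcal AQ,\\
&\mathcal LQ=0, &&{\rm div}(K-h\,{\rm tr}K)=0 .
\end{aligned} \tag{4.1}
$$

For transverse traceless (TT) tensors define $\langle P,P'\rangle=\int NP\cdot P'$. The static equations imply $\mathcal L(NP)=0$ for every TT tensor $P$.

Appendix B shows that each $Q\in\mathcal D$ determines a TT tensor $\Pi Q$ of finite norm such that

$$
N\,\Pi Q=Q+\pounds_\xi h .
$$

Here $\pounds_\xi h$ is a limit in $L^2(dV/N)$ of compactly supported gauge transformations. Hence, for TT tensors $P$ of finite norm and $Q,Q'\in\mathcal D$,

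$$
\langle P,\Pi Q\rangle=\int P\cdot Q,\qquad \mathcal V(Q',Q)=\langle\Pi Q',\mathcal AQ\rangle. \tag{4.2}
$$

The second identity uses that $\mathcal AQ$ is divergence free.

Let $\mathcal H$ be the closure of $\Pi\mathcal D$. Define $\mathsf A\,\Pi Q$ to be the projection of $2\mathcal AQ$ onto $\mathcal H$. By (4.2), $\mathsf A$ is a well-defined symmetric operator with quadratic form $2\mathcal V$.

It is also bounded below. Decompose $Q=Q_-+Q_+$, where $Q_-$ lies in a fixed $p$-dimensional negative definite subspace and $Q_+$ is $\mathcal V$-orthogonal to that subspace. Proposition 2 gives $\mathcal V(Q_+)\ge0$, and (4.2) bounds $Q_-$ in terms of $\|\Pi Q\|$.

We denote the Friedrichs extension by $\mathsf A$ as well. By the min-max principle and Proposition 2, its negative spectrum consists of exactly $p$ eigenvalues $-\Omega_i^2$, counted with multiplicity. Let $P_i$ be orthonormal eigenvectors.

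### 4.2 The instability

**Theorem 1 (precise form).**

*(i) There are functions $f_i$ such that*

$$
\delta g_i=e^{\Omega_it}\big(-2Nf_i\,dt^2+NP_i\big),\qquad i=1,\dots,p,
$$

*are smooth solutions of the linearized Einstein equations outside the horizons. No non-zero linear combination of them is pure gauge.*

*(ii) Take any $\Gamma$-invariant solution with smooth initial data of compact support in $\Sigma\setminus H$. The amplitudes $\mathfrak a_i(t)=\int P_i\cdot Q(t)$, which are invariant under gauge transformations of compact spatial support, obey $\partial_t^2\mathfrak a_i=\Omega_i^2\mathfrak a_i$. The component of $\Pi Q(t)$ orthogonal to the $P_i$ grows at most linearly in norm.*

*(iii) There are time-symmetric data of this kind with any prescribed values of $\mathfrak a_i(0)$. For them, $\mathfrak a_i(t)=\mathfrak a_i(0)\cosh\Omega_it$.*

The data in (iii) vanish near the bifurcation surfaces, so the growing solutions extend smoothly across the horizons.

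We use the following local solvability theorem [22].

> **(S)** Let $\mathcal O$ be a connected, relatively compact open set with smooth boundary, and let $\mathcal K$ be the finite-dimensional space of solutions of $\mathcal L^*f=0$ on $\mathcal O$. Every $F\in C_c^\infty(\mathcal O)$ that is $L^2$-orthogonal to $\mathcal K$ equals $\mathcal LQ$ for a smooth $Q$ supported in $\overline{\mathcal O}$.

By the open mapping theorem, $Q$ can be taken to tend to zero in $C^\infty$ when $F$ does so with support in a fixed compact set.

It follows that a tensor distribution $T$ on $\Sigma\setminus H$ which annihilates all compactly supported solutions of $\mathcal LQ=0$ has the form $\mathcal L^*f$. On each $\mathcal O$, define $f(\mathcal LQ)=T(Q)$ and extend by the Hahn-Banach theorem. The choices differ by elements of $\mathcal K$. They can be matched along an exhaustion, because the spaces $\mathcal K$ stabilize. If $T$ is $\Gamma$-invariant, averaging shows that it suffices to test invariant $Q$ and that $f$ can be taken invariant.

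*Proof of (i).* By (4.2), the eigenvalue equation says that $\mathcal A(NP_i)+\frac12\Omega_i^2P_i$ annihilates all compactly supported $Q\in\mathcal D$. Hence

$$
\mathcal A(NP_i)+\tfrac12\Omega_i^2P_i=\mathcal L^*f_i. \tag{4.3}
$$

This is (4.1) for $\delta g_i$, and the constraints hold because $P_i$ is TT. The highest order part of $\mathcal A(NP_i)$ is $-\frac12N^2\Delta P_i$, which is traceless. The trace of (4.3) therefore expresses $\Delta f_i$ through at most first derivatives of $P_i$. Alternating between this equation and (4.3), elliptic regularity shows that $P_i$ and $f_i$ are smooth.

Suppose that a combination $P$ of the $P_i$ obeys $NP=\pounds_\xi h$ on $\Sigma\setminus H$. We may average $\xi$ over $\Gamma$. As $NP$ is square integrable, Korn's inequality on dyadic shells shows that the root mean square of $\xi$ at radius $\rho$ is $O(\rho^{1+\epsilon})$ for every $\epsilon>0$.

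For $Q\in\mathcal D$, the tensor $\mathcal AQ$ is divergence free, vanishes near $H$, and is $O(\rho^{1/4-d})$. Integrating by parts with a cutoff at radius $\rho$ leaves a term $O(\rho^{-3/4+\epsilon})$. So $\langle P,\mathcal AQ\rangle=0$ for all $Q\in\mathcal D$. This means $\mathsf AP=0$, and hence $P=0$.

*Proof of (ii).* The horizons are at infinite optical distance. In harmonic gauge the solution therefore has compact support in $\Sigma\setminus H$ at each time, and $Q(t)\in\mathcal D$. For $P\in\mathcal H$, equations (4.1) and (4.2) give

$$
\partial_t^2\langle P,\Pi Q\rangle=2\int NP\cdot(\mathcal L^*f-\mathcal AQ)=-\langle P,\mathsf A\,\Pi Q\rangle .
$$

The shift drops out because $P$ is transverse, and the lapse because $\mathcal L(NP)=0$. Thus $\partial_t^2\Pi Q=-\mathsf A\,\Pi Q$, and the spectral theorem gives (ii).

*Proof of (iii).* Otherwise a non-zero combination $P$ of the $P_i$ would annihilate all compactly supported $Q\in\mathcal D$. Then $P=\mathcal L^*f$, and ${\rm tr}\,P=0$ gives $\Delta f=0$. By (3.4), $NP$ would be pure gauge, which was excluded in (i). ∎

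## 5. Discussion and outlook

Every bubble-black hole sequence is classically unstable, including those with arbitrarily large black holes. The count in Theorem 1 has a simple origin. By convexity of $W$, each of the $p+q$ rod lengths supplies a direction of negative energy. Fixing the horizon areas removes $q$ of them, and one unstable mode per bubble remains. For $p=0$ the theorem finds no growing mode. This is as it should be, since the Gregory-Laflamme mode of the uniform string varies along the circle and is not $\Gamma$-invariant.

We close with some questions that are not answered here.

- **Other perturbations.** The count is exact only in the $\Gamma$-invariant sector. Long thin horizons may have additional modes of Gregory-Laflamme type.
- **The form of the modes.** We have not computed the $\Omega_i$. We have also not constructed a gauge in which the modes $\delta g_i$ themselves extend across the future horizon. Parts (ii) and (iii) establish exponential growth of regular solutions without it.
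- **The endpoint.** The entropy bound of Theorem 2 allows a decay to the uniform string, and the bubbles might instead expand indefinitely. Deciding this requires a non-linear analysis.
- **Solutions outside the Weyl class.** It would be interesting to know whether a bubble also forces an instability for $d\ge6$, where there are no Weyl solutions with these asymptotics.

## Appendix A. Moving the data off the horizon

Let $Q$ be a smooth even solution of $\mathcal LQ=0$, with $\delta S_k=0$ and the behavior at infinity required in $\mathcal D$. We construct elements of $\mathcal D$ whose energies tend to $\mathcal V(Q)$. The same estimates apply to the bilinear form, so finite-dimensional negative definite subspaces are preserved. Write $h=ds^2+g_s$ in a collar $0\le s\le3s_0$ of each horizon.

**Gauge.** Since $\int_{H_k}{\rm tr}_HQ=0$, a vector field tangent to $H$ sets ${\rm tr}_HQ=0$ on $H$. A second one, vanishing on $H$ and found by integrating in $s$, sets $Q(\partial_s,\cdot)=0$ in the collar. Both steps preserve evenness and, by (3.2), the energy. In this gauge ${\rm tr}\,Q=O(s^2)$.

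**Cutoff.** Let $\chi(s)$ vanish for $s\le\epsilon^2$ and equal one for $s\ge\epsilon$, with $s|\chi'|+s^2|\chi''|\le C/|\log\epsilon|$. Put $k=\frac12\partial_sg_s$. For metrics in Gaussian form, the area term of (3.1) cancels on integrating by parts in $s$. Up to terms at its outer edge, the collar then contributes

$$
\int\big[N(|k|^2-({\rm tr}\,k)^2-R[g_s])+2\,\partial_s^2N\big]dV .
$$

Both $\partial_s^2N$ and the tangential derivatives of $N$ are $O(N)$. The Hessian of this expression is therefore bounded by $C\int N(|\nabla Q|^2+|Q|^2)$. In this norm $(1-\chi)Q\to0$, so $\mathcal V(\chi Q)\to\mathcal V(Q)$.

**Restoring the constraint.** Because ${\rm tr}\,Q=O(s^2)$ and $k=O(s)$, the error $\mathcal L(\chi Q)$ and its tangential derivatives are bounded uniformly in $\epsilon$. They are supported in $\epsilon^2\le s\le\epsilon$. For a function $c$, consider

$$
Q_c=2c\,g_s-2(D-3)\,c\,ds^2 .
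$$

In $\mathcal LQ_c$, the tangential Laplacian from rescaling $g_s$ cancels against that from rescaling $ds^2$. This leaves

$$
\mathcal LQ_c=-2(D-2)\,\partial_s^2c+c_1\,\partial_sc+c_0\,c
$$

with smooth coefficients $c_0,c_1$. Solve the ordinary differential equation $\mathcal LQ_c=-\mathcal L(\chi Q)$ with zero data at $s=0$. The solution vanishes for $s\le\epsilon^2$. It tends to zero in $C^1$, and in $C^\infty$ for $s\ge s_0$.

Cut off $Q_c$ between $s_0$ and $2s_0$, and call the corrected tensor $Q^\epsilon$. The remaining error $F=\mathcal LQ^\epsilon$ is supported in that shell and tends to zero in $C^\infty$.

We apply (S) on $\mathcal O=\{s_0/2<s<3s_0\}$. Any $f\in\mathcal K$ obeys $\nabla\nabla f=f\,{\rm Ric}$, which is an ordinary differential equation along the normals. By analyticity, $f$ extends as a solution up to $H$. Hence $\int fF=\int f\,\mathcal L(Q^\epsilon-Q)$ is a boundary term on $H$. It involves only ${\rm tr}\,Q$, $\partial_s{\rm tr}\,Q$, $Q(\partial_s,\cdot)$ and $({\rm div}\,Q)(\partial_s)$, all of which vanish there.

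So (S) removes $F$ with a correction that tends to zero in $C^\infty$. After averaging over $\Gamma$, the result lies in $\mathcal D$. The corrections tend to zero in $C^1$ while $\chi Q$ stays bounded in $W^{1,1}$ on the collar, so they do not affect the limit of $\mathcal V$.

## Appendix B. The transverse traceless gauge

Let $\mathcal Y$ be the completion of the vector fields of compact support in $\Sigma\setminus H$ in the norm $\|\xi\|^2=\int|\nabla\xi|^2/N$. By Hardy's inequality this norm controls $\int|\xi|^2/(N^3\rho^2)$. Put $w=\xi(N)/N$. Two integrations by parts and the static equations give

$$
\int\frac{\nabla_i\xi^j\nabla_j\xi^i}{N}=\int\frac{({\rm div}\,\xi-w)^2+w^2-2\,{\rm Ric}(\xi,\xi)}{N}.
$$

The two squares add up to at least $\frac12({\rm div}\,\xi)^2$. Since $\dim\Sigma\ge4$, the trace-free part of $\pounds_\xi h$ obeys

$$
\int\frac{|(\pounds_\xi h)^\circ|^2}{N}\ge2\|\xi\|^2-4\int\frac{{\rm Ric}(\xi,\xi)}{N}.
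$$

The last term is a compact form on $\mathcal Y$. A conformal Killing field in $\mathcal Y$ extends smoothly to $H$ and vanishes there, so it is zero. The usual compactness argument then shows that the left side is equivalent to $\|\xi\|^2$.

For $Q\in\mathcal D$ there is therefore a unique $\xi\in\mathcal Y$ minimizing $\int|(Q+\pounds_\xi h)^\circ|^2/N$. By uniqueness it is $\Gamma$-invariant. Its Euler-Lagrange equation says that

$$
Q+\pounds_\xi h=NP+\lambda h,
$$

with $P$ TT of finite norm and $\lambda\in L^2(dV/N)$. The tensors $Q$, $\pounds_\xi h$ and $NP$ are all annihilated by $\mathcal L$, so $\Delta\lambda=0$.

Choose a smooth convex function $\varphi$ that vanishes near zero and equals $x-1$ for $x\ge2$. Integrate $\Delta\lambda^2=2|\nabla\lambda|^2$ against $\epsilon\,\varphi(N/\epsilon)$. A cutoff at infinity contributes nothing in the limit, since $\lambda\in L^2$. Using $\Delta N=0$, we find

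$$
\int\epsilon\,\varphi(N/\epsilon)\,|\nabla\lambda|^2\le C\int_{N\le2\epsilon}\frac{\lambda^2}{N}\ \longrightarrow\ 0 .
$$

Thus $\lambda$ is constant, and hence zero. We set $\Pi Q=P$.

## References

1. R. Gregory and R. Laflamme, Phys. Rev. Lett. 70 (1993) 2837.
2. T. Harmark, V. Niarchos and N. A. Obers, *Instabilities of black strings and branes*, hep-th/0701022.
3. S. Hollands and R. M. Wald, *Stability of black holes and black branes*, arXiv:1201.0463.
4. S. C. Collingbourne, *The Gregory-Laflamme instability of the Schwarzschild black string exterior*, J. Math. Phys. 62 (2021) 032502.
5. L. Lehner and F. Pretorius, Phys. Rev. Lett. 105 (2010) 101102.
6. D. J. Gross, M. J. Perry and L. G. Yaffe, Phys. Rev. D 25 (1982) 330.
7. O. Sarbach and L. Lehner, *Critical bubbles and implications for critical black strings*, hep-th/0407265.
8. R. Emparan and H. S. Reall, *Generalized Weyl solutions*, hep-th/0110258.
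9. H. Elvang and G. T. Horowitz, *When black holes meet Kaluza-Klein bubbles*, hep-th/0210303.
10. H. Elvang, T. Harmark and N. A. Obers, *Sequences of bubbles and holes: new phases of Kaluza-Klein black holes*, hep-th/0407050.
11. P. Figueras, K. Murata and H. S. Reall, *Black hole instabilities and local Penrose inequalities*, arXiv:1107.5785.
12. K. Prabhu and R. M. Wald, *Black hole instabilities and exponential growth*, arXiv:1501.02522.
13. H. Elvang, R. Emparan and A. Virmani, *Dynamics and stability of black rings*, JHEP 12 (2006) 074.
14. R. Suzuki and S. Tomizawa, *Dynamical stability of capped black holes against bubble deformations*, arXiv:2612.46506.
15. D. Kastor, S. Ray and J. Traschen, *The thermodynamics of Kaluza-Klein black hole/bubble chains*, arXiv:0803.2019.
16. D. R. Brill, Ann. Phys. 7 (1959) 466; G. W. Gibbons and G. Holzegel, gr-qc/0606116.
17. P. T. Chruściel and L. Nguyen, arXiv:1102.1175; M. Khuri, B. Sokolowsky and G. Weinstein, arXiv:1902.00501.
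18. A. Alaee, M. Khuri and H. Kunduri, *A comparison theorem for the mass of ALE and ALF toric 4-manifolds*, arXiv:2605.12352.
19. S. Aksteiner, *Pure spinor factorization of Belinski-Zakharov solitons and regular gravitational instantons*, arXiv:2611.03750.
20. G. Kempf and L. Ness, *The length of vectors in representation spaces*, Lecture Notes in Math. 732 (1979) 233.
21. T. Regge and C. Teitelboim, Ann. Phys. 88 (1974) 286; D. Sudarsky and R. M. Wald, Phys. Rev. D 46 (1992) 1453.
22. J. Corvino, Commun. Math. Phys. 214 (2000) 137; P. T. Chruściel and E. Delay, Mém. Soc. Math. France 94 (2003); E. Delay, *Smooth compactly supported solutions of some underdetermined elliptic PDE, with gluing applications*, Commun. PDE 37 (2012) 1689.
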